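\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\starK}{\star^{\mathrm K}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Convergence and divergence of the Kontsevich star product}
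\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Kontsevich's star product of two exponential functions has radius of convergence zero for almost every nonlinear polynomial Poisson structure on the plane. We also prove its divergence for every Poisson structure on $\R^d$ which degenerates to a non-zero log-canonical one. For Poisson structures of negative weight, in contrast, it converges for all $\hbar \in \C$ on the entire functions of small positive order. For Poisson structures of degree $\leq 2$ in dimension $\leq 3$ this gives a complete classification.

The divergence results hold for every universal quantization formula, and they are quantitative. A decay $\E^{-o(k^2)}$ of the Taylor coefficients never guarantees convergence in the log-canonical case, and a decay $\E^{-o(k^3)}$ never does in the elliptic case. The Gaussian decay used by Barmeier and Schmitt is thus optimal in the first case and insufficient in the second.
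\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Kontsevich's formula \cite{kontsevich1} attaches a formal star product $f \starK g = \sum_{n \geq 0} t^n B_n(f,g)$ to every Poisson structure on $\R^d$. To obtain an algebra of quantum observables as envisaged in \cite{bayen}, one would like to replace $t$ by a number $\hbar$ and sum the series. This cannot be done for all smooth functions, so the question is for which functions it can be done.

For constant and linear Poisson structures the answer is well understood. The Moyal--Weyl and Gutt star products terminate on polynomials and extend to algebras of entire functions of finite order \cite{omori,waldmann,esposito}. For linear Poisson structures, Kontsevich's series on exponential functions converges for small $\hbar$ \cite{ast}. These results are the model for the programme of Beiser and Waldmann \cite{beiser}, whose current state is described in \cite{heins}. For nonlinear Poisson structures, $B_n$ is a sum over factorially many graphs whose weights involve multiple zeta values \cite{bpp}, and the cancellations in this sum are not understood.

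Barmeier and Schmitt \cite{bs} avoid the weights by using the combinatorial star products of \cite{bw}. Under a finiteness hypothesis, they obtain convergent power series on the \emph{MacGyver algebra} of entire functions whose Taylor coefficients decay faster than every Gaussian. They point out that this algebra is small, and they expect similar results for general quadratic Poisson structures. Two questions remain. Does Kontsevich's own series converge on a natural space of functions? And is Gaussian decay an artefact of one construction, or is it forced by the Poisson structure?

In this article we answer both questions for large classes of polynomial Poisson structures. Our first result shows that divergence is the rule as soon as the degree exceeds one.

\begin{theorem}[Theorem \ref{theorem:plane} and Lemma \ref{lemma:apriori}]
\label{theorem:main1}
Let $m \geq 2$. For Lebesgue-almost every polynomial Poisson structure of degree $\leq m$ on $\R^2$, the series
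\[
(\E^x \starK \E^y)(0) = \sum_{n \geq 0} c_n t^n
\]
has radius of convergence zero. More precisely, $\abs{c_n} \leq C^{n+1} n!$ holds for some $C$, but no estimate $\abs{c_n} \leq C^{n+1} (n!)^s$ with $s < 1$ holds.
\end{theorem}

Our second result concerns individual Poisson structures. Let $\omega$ be a non-decreasing function with $\omega(k)/k \to \infty$. We write $\mathcal E_\omega$ for the Banach space of entire functions $\sum_K f_K x^K$ with $\sum_K \abs{f_K} \E^{\omega(\abs K)} < \infty$. Weights and degenerations are explained in Definition \ref{definition:weights}.

\begin{theorem}[Theorems \ref{theorem:convergence}, \ref{theorem:logcanonical}, \ref{theorem:elliptic} and \ref{theorem:classification}]
\label{theorem:main2}
Let $\eta$ be a polynomial Poisson structure on $\R^d$.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item If $\eta$ has negative weight, then $\starK$ converges for all $\hbar \in \C$ on a Fr\'echet algebra containing all entire functions of sufficiently small positive order. This algebra is a strict deformation quantization of $\eta$.
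\item If $\eta$ degenerates to a non-zero log-canonical Poisson structure and $\omega(k) = o(k^2)$, then $f \starK g$ diverges for all $(f,g)$ outside a meagre subset of $\mathcal E_\omega \times \mathcal E_\omega$.
\item If $d = 3$ and $\eta$ degenerates to the exact Poisson structure of a smooth cubic, then the same holds whenever $\omega(k) = o(k^3)$.
\end{enumerate}
In cases \textup{(b)} and \textup{(c)} the series $(\E^{p \cdot x} \starK \E^{p' \cdot x})(x_0)$ has radius of convergence zero for almost all $(p,p',x_0)$.

If $d \leq 3$ and $\eta$ has degree $\leq 2$, then one of the three cases occurs, and \textup{(a)} occurs if and only if the quadratic part of $\eta$ is nilpotent.
\end{theorem}

The divergence statements hold for every formula built from Kontsevich's graphs, whatever its weights. Part (b) applies to all five families in the second main theorem of \cite{bs}, and it shows that the exponent $2$ in the MacGyver topology cannot be lowered. For the exact Poisson structure of a smooth cubic, part (c) holds for \emph{every} degree-preserving star product. So the conclusion of the first main theorem of \cite{bs} does not extend to all quadratic Poisson structures within this class of star products.

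The proofs of divergence never evaluate a weight. For $\{y,x\} = xy$, associativity forces $y^a \star x^a = q^{a^2} x^a \star y^a$ for a series $q = 1 + \I t + \dotsb$. A change of ordering multiplies both sides by an unknown series, but Jensen's formula shows that no such factor can make both sides small on a circle around $\hbar = 0$. In the elliptic case we apply Jensen's formula to a determinant of products of $n$ linear functions. Point modules force this determinant to have at least $cn^5$ zeros in a fixed disc.

The closest earlier results concern one specific ordering. For ordered monomials, Barmeier and Schmitt remark that the series in $\hbar$ diverges on general analytic functions. Pirkovskii \cite{pirkovskii1,pirkovskii2} uses the factor $q^{a^2}$ to show that the quantum affine space does not give a free holomorphic deformation of the holomorphic functions on a polydisc. Our argument for spreading divergence through a polynomial family follows an idea used by P\'erez-Marco \cite{perezmarco} for small divisor problems. The bound on the weights in Lemma \ref{lemma:apriori} is taken from \cite{ads}.

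We do not settle Kontsevich's conjecture \cite[Conj.~1]{kontsevich2}, which concerns products of \emph{polynomials}. The functions for which we prove divergence are transcendental. Remark \ref{remark:polynomials} records what our results say about polynomials.

\section{Star products}

We fix notation in \S\ref{subsec:basic} and recall Kontsevich's formula in \S\ref{subsec:universal}. In \S\ref{subsec:growth} we translate convergence on function spaces into bounds on structure constants.

\subsection{Basic notions}
\label{subsec:basic}

We use multi-indices $K \in \N_0^d$ and write $\norm f_1$ for the sum of the absolute values of the coefficients of a polynomial $f$. Poisson structures have polynomial coefficients $\eta^{ij} = \{x_i,x_j\}$. We allow these to be complex, so that complex linear changes of coordinates are available.

As in \cite{bs}, a \emph{star product} for $\eta$ is an associative unital product $f \star g = \sum_{n \geq 0} t^n B_n(f,g)$ with $B_0(f,g) = fg$ and $B_1(f,g) - B_1(g,f) = \I \{f,g\}$. Its \emph{structure constants} are defined by
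\[
B_n(x^K,x^L) = \sum_M b_n(K,L;M) \, x^M .
\]

\begin{convention}
\label{convention}
The $B_n$ are bidifferential operators with polynomial coefficients, and there is a constant $m$ such that $b_n(K,L;M) = 0$ unless $\abs M \leq \abs K + \abs L + mn$. The letters $C$ and $c$ denote positive constants which may change from line to line.
\end{convention}

We call $\star$ \emph{graded} if only terms with $\abs M = \abs K + \abs L$ occur, and \emph{torus-invariant} if only terms with $M = K + L$ occur. A Poisson structure is \emph{log-canonical} if $\{x_i,x_j\} = \lambda_{ij} x_i x_j$ for constants $\lambda_{ij}$.

\begin{definition}
\label{definition:weights}
For $w \in \Z^d$, the monomial $x^M$ has \emph{weight} $w \cdot M$, and the term $x^M \partial_i \wedge \partial_j$ has weight $w \cdot M - w_i - w_j$.
\begin{enumerate}
\item $\eta$ has \emph{negative weight} if, in suitable linear coordinates, all its terms have negative weight for some $w$ with positive entries.
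\item $\eta$ \emph{degenerates to} $\eta'$ if $\eta'$ is obtained from $\eta$ by finitely many steps of two kinds. The first is a linear change of coordinates. The second is to choose $w \in \Z^d$ for which all terms have weight $\leq 0$, and to keep only the terms of weight $0$.
\end{enumerate}
\end{definition}

\subsection{Universal star products}
\label{subsec:universal}

Let $G_n$ be Kontsevich's set of admissible graphs \cite[\S 2]{kontsevich1}. Such a graph has $n$ numbered aerial vertices and two ground vertices, and each aerial vertex emits an ordered pair of edges. Put $\alpha = \frac{\I}{2} \eta$. The operator $B_\Gamma(f,g)$ is obtained by placing $\alpha$ at the aerial vertices and $f, g$ at the ground vertices, letting each edge differentiate its target, and summing over all labellings of the edges by $1, \dotsc, d$.

\begin{definition}
A \emph{universal star product} is a formula $B_n = \sum_{\Gamma \in G_n} c_\Gamma B_\Gamma$, with constants $c_\Gamma \in \C$, which defines a star product for every Poisson structure.
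\end{definition}

The \emph{Kontsevich star product} $\starK$ is the universal star product with
\begin{equation}
\label{eq:weights}
c_\Gamma = \frac{1}{n! \, (2\pi)^{2n}} \int \bigwedge_{e} \mathrm d \varphi_e ,
\qquad
\varphi_e = \arg \frac{z' - z}{z' - \bar z} \quad \text{for an edge } e \colon z \to z' .
\end{equation}
The integral is taken over configurations of the aerial vertices in the upper half-plane, with the ground vertices at $0$ and $1$.

Every universal star product has the following properties, which are immediate from the definition of $B_\Gamma$.
\begin{enumerate}[label={\textup{(U\arabic*)}}]
\item \label{U1} $B_n$ has total order $\leq 2n$ and is a homogeneous polynomial of degree $n$ in the coefficients of $\eta$. Convention \ref{convention} holds with $m = \deg \eta$.
\item \label{U2} The formula commutes with affine changes of coordinates.
\item \label{U3} If terms of $\eta$ of weights $k_1, \dotsc, k_n$ are placed at the aerial vertices, then $B_\Gamma(x^K,x^L)$ has weight $w \cdot (K+L) + k_1 + \dotsb + k_n$.
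\end{enumerate}
By \ref{U3}, a universal star product is graded if $\eta$ is homogeneous quadratic, and torus-invariant if $\eta$ is log-canonical.

\subsection{Growth conditions}
\label{subsec:growth}

A \emph{growth function} is a non-decreasing function $\omega \colon \N_0 \to [0,\infty)$ with $\omega(k)/k \to \infty$. The Banach space $\mathcal E_\omega$ from the introduction embeds continuously into the entire functions on $\C^d$.

\begin{example}
\label{example:spaces}
For $\omega(k) = k^{3/2}$, the space $\mathcal E_\omega$ consists of functions of order zero. It is contained in the completion of the polynomials for each $\mathrm T_R$-topology of \cite{waldmann}. For $\omega(k) = k^{5/2}$, it is contained in the MacGyver algebra, which is defined by the norms $\sum_K \abs{f_K} C^{\abs K^2}$ for all $C$.
\end{example}

A series $\sum c_n t^n$ is \emph{Gevrey of order $s$} if $\abs{c_n} \leq C^{n+1} (n!)^s$ for some $C$. Order $0$ means positive radius of convergence. For entire functions $f, g$, we say that $f \star g$ \emph{diverges} if there is no non-empty open set $U \subset \R^d$ on which $\sup_U \abs{B_n(f,g)} \leq C^{n+1}$ for some $C$. In that case there is no $\hbar \neq 0$ for which the series converges uniformly on some non-empty open set.

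\begin{definition}
A star product has \emph{type $(\omega,s)$} if there is a constant $C$ such that, for all $n, K, L, M$,
\[
\abs{b_n(K,L;M)} \leq C^{1 + n + \abs K + \abs L} \, (n!)^s \, \E^{\omega(\abs K + \abs L)} .
\]
\end{definition}

\begin{lemma}
\label{lemma:degeneration}
Having type $(\omega,s)$ does not depend on the choice of linear coordinates. If a universal star product has type $(\omega,s)$ for $\eta$, and $\eta$ degenerates to $\eta'$, then it has type $(\omega,s)$ for $\eta'$.
\end{lemma}

\begin{proof}
A linear change of coordinates turns a monomial of degree $k$ into a homogeneous polynomial of degree $k$ and norm at most $C^k$. By Convention \ref{convention}, the degree and the logarithm of the number of terms of $B_n(x^K,x^L)$ are $O(1 + n + \abs K + \abs L)$. This proves the first claim.

Now let all terms of $\eta$ have weight $\leq 0$, and let $\eta'$ be the part of weight $0$. By \ref{U3}, the constant $b_n(K,L;M)$ for $\eta'$ equals the one for $\eta$ if $w \cdot M = w \cdot (K+L)$, and it vanishes otherwise.
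\end{proof}

We use the Remez inequality in several variables \cite{brudnyi}. For every bounded set $S \subset \R^k$ of positive measure there is a constant $C_S$ such that all polynomials $P$ satisfy
\begin{equation}
\label{eq:remez}
\norm P_1 \leq C_S^{1 + \deg P} \sup\nolimits_S \abs P .
\end{equation}

\begin{lemma}
\label{lemma:baire}
If $\star$ does not have type $(2\omega,0)$, then $f \star g$ diverges for all $(f,g)$ outside a meagre subset of $\mathcal E_\omega \times \mathcal E_\omega$.
\end{lemma}

\begin{proof}
For a cube $Q \subset \R^d$ with rational vertices and $C \in \N$, consider the set of pairs $(f,g)$ with $\sup_Q \abs{B_n(f,g)} \leq C^{n+1}$ for all $n$. These countably many sets are closed, and they contain every pair for which $f \star g$ does not diverge.

Suppose that one of them has an interior point $(f_0,g_0)$. The identity
\[
B_n(f,g) = B_n(f_0+f,g_0+g) - B_n(f_0+f,g_0) - B_n(f_0,g_0+g) + B_n(f_0,g_0)
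\]
and homogeneity give $\sup_Q \abs{B_n(f,g)} \leq C^{n+1} \norm f_{\mathcal E_\omega} \norm g_{\mathcal E_\omega}$ for all $f, g$. Applying this to monomials and using \eqref{eq:remez}, we find that $\star$ has type $(2\omega,0)$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:exponentials}
Let $\eta_\theta$ be a family of Poisson structures whose coefficients depend polynomially on $\theta \in \R^k$, where $k \geq 0$. Let $\star_\theta$ be given by a universal star product. Suppose that the numerical series $(\E^{p \cdot x} \star_\theta \E^{p' \cdot x})(x_0)$ is Gevrey of order $s$ for all $(\theta,p,p',x_0)$ in a subset of $\R^{k+3d}$ of positive measure. Then every $\star_\theta$ has type $(\omega,s)$ with $\omega(j) = \log j!$.
\end{lemma}

\begin{proof}
By \ref{U1}, the function
\[
P_n(\theta,p,p',x) = \E^{-(p+p') \cdot x} \, B_n^\theta(\E^{p \cdot x}, \E^{p' \cdot x})
\]
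is a polynomial of degree $O(n)$. There is a bounded set of positive measure on which $\abs{P_n} \leq C^{n+1} (n!)^s$ holds with a single constant $C$. So \eqref{eq:remez} gives $\norm{P_n}_1 \leq C^{n+1} (n!)^s$.

For fixed $\theta$, the number $b_n(K,L;M)/(K! \, L!)$ is the coefficient of $p^K p'^L x^M$ in $\E^{(p+p') \cdot x} P_n$. It is therefore bounded by $C^{n+1}(n!)^s$. Finally, $K! \, L! \leq (\abs K + \abs L)!$.
\end{proof}

\section{Convergence}

We first prove an estimate which holds for all polynomial Poisson structures, and then specialize to negative weight.

\subsection{A general estimate}

\begin{lemma}
\label{lemma:apriori}
For every polynomial Poisson structure there is a constant $C_0$ such that the Kontsevich star product satisfies
\[
\norm{B_n(x^K,x^L)}_1 \leq C_0^n \, n! \, \E^{\abs K + \abs L} .
\]
Consequently, $(f \starK g)(x_0)$ is Gevrey of order $1$ for all entire $f, g$ and all $x_0$.
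\end{lemma}

\begin{proof}
We first recall why $\abs{c_\Gamma} \leq 4^n/n!$ (cf.\ \cite[Lem.~2.2]{ads}). The condition $\varphi_e = \vartheta_e$ implies the real quadratic equation $\operatorname{Im}\bigl(\E^{-\I \vartheta_e} (z'-z)(\bar z' - z)\bigr) = 0$. A regular point of a fibre of the map $(\varphi_e)_e$ to the $2n$-torus is a non-singular solution of these $2n$ equations in $2n$ unknowns. By B\'ezout's theorem there are at most $4^n$ such points. The area formula now bounds the integral in \eqref{eq:weights} by $4^n (2\pi)^{2n}$.

Let $m = \deg \eta$, $a = \max_{i,j} \norm{\alpha^{ij}}_1$ and $D = \abs K + \abs L + mn$. Fix one of the $d^{2n}$ labellings of the edges, and fix a monomial of $\alpha$ at each aerial vertex. By the Leibniz rule, summing over \emph{all} choices of targets for the edges gives a derivative of order $2n$ of a monomial of degree $\leq D$. Every summand has a non-negative coefficient, so the coefficients of the admissible graphs add up to at most $D^{2n}$. Hence
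\[
\norm{B_n(x^K,x^L)}_1 \leq \frac{4^n}{n!} \, d^{2n} a^n D^{2n} .
\]
Since $D^{2n} \leq (2n)! \, \E^D \leq 4^n (n!)^2 \E^D$, we may take $C_0 = 16 d^2 a \E^m$. The last assertion follows by summing over the Taylor coefficients of $f$ and $g$.
\end{proof}

\subsection{Poisson structures of negative weight}

Let $w \in \N^d$ and $R > 0$. We write $\mathcal A_{w,R}$ for the Fr\'echet space of power series for which the norms
\[
\norm f_C = \sum_K \abs{f_K} \, C^{w \cdot K} \bigl((w \cdot K)!\bigr)^R , \qquad C \geq 1 ,
\]
are finite. It consists of entire functions, and it contains all entire functions of order less than $1/(R \max_i w_i)$. For $w = (1,\dotsc,1)$ it is the completion of the polynomials in the $\mathrm T_R$-topology.

\begin{theorem}
\label{theorem:convergence}
Let $w \in \N^d$ and $\kappa \in \N$, and suppose that all terms of $\eta$ have weight $\leq -\kappa$. Let $R \geq 1/\kappa$. Then $\starK$ terminates on polynomials. For $f, g \in \mathcal A_{w,R}$, $\hbar \in \C$ and $C \geq 1$ we have
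\[
\sum_{n \geq 0} \abs\hbar^n \norm{B_n(f,g)}_C \leq \norm f_{C'} \norm g_{C'} ,
\qquad C' = 2^R \E \, C \, (1 + C_0 \abs\hbar) .
\]
In particular, $(\mathcal A_{w,R}, \starK_\hbar)$ is a strict deformation quantization in the sense of \cite{bs}, and $\hbar \mapsto f \starK_\hbar g$ is entire.
\end{theorem}

\begin{proof}
Put $\sigma = w \cdot (K+L)$. If $b_n(K,L;M) \neq 0$, then $w \cdot M + \kappa n \leq \sigma$ by \ref{U3}. In particular $n \leq \sigma$, so the series terminates. Since $n! \leq ((\kappa n)!)^{1/\kappa} \leq ((\kappa n)!)^R$, we get
\[
n! \, \bigl((w \cdot M)!\bigr)^R \leq (\sigma!)^R \leq 2^{R\sigma} \bigl((w \cdot K)! \, (w \cdot L)!\bigr)^R .
\]
Combine this with Lemma \ref{lemma:apriori} and the inequalities $\abs K + \abs L \leq \sigma$ and $\sum_{n \leq \sigma} (C_0 \abs\hbar)^n \leq (1 + C_0 \abs\hbar)^\sigma$. This proves the estimate for monomials, and the general case follows by summation.

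Thus $f \starK_\hbar g$ is given by an everywhere convergent power series in $\mathcal A_{w,R}$. Associativity extends from polynomials by continuity. The classical limit is read off from $B_0$ and $B_1$.
\end{proof}

\begin{example}
Constant and linear Poisson structures have negative weight for $w = (1,\dotsc,1)$, with $\kappa = 2$ and $\kappa = 1$ respectively. The resulting conditions $R \geq \frac12$ and $R \geq 1$ are those of \cite{waldmann} and \cite{esposito}. Another example is the Poisson structure on the dual of a Lie algebroid with polynomial structure functions, where one gives the fibre coordinates a large weight.
\end{example}

\section{Divergence}

We treat the log-canonical case in \S\ref{subsec:logcanonical} and deduce generic divergence in \S\ref{subsec:other}. The elliptic case is treated in \S\ref{subsec:elliptic}. In \S\ref{subsec:classification} we combine these results into a classification.

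\subsection{Log-canonical Poisson structures}
\label{subsec:logcanonical}

We cannot assume that any of the series below converge, so we need a version of Jensen's formula for truncated series.

\begin{lemma}
\label{lemma:jensen}
Let $0 \leq s \leq 1$ and $C \geq 1$. Let $q = 1 + \lambda t + \dotsb$ be a formal series with $\abs{q_j} \leq C^j (j!)^s$ for all $j$. Let $u$ be a formal series with constant term $1$, and put $v = q^N u$ for some $N \in \N$. If $\abs{u_j}, \abs{v_j} \leq A \, C^j (j!)^s$ for all $j$, then
\[
\log (6A) \geq \frac{\abs\lambda}{90 \, C} \, N^{1/(1+s)} .
\]
\end{lemma}

\begin{proof}
Put $k = \lceil N^{1/(1+s)} \rceil$ and $\rho = 1/(4Ck^s)$. Let $\tilde q, \tilde u, \tilde v$ be the truncations of $q, u, v$ after order $k$. For $1 \leq j \leq k$ we have $j! \leq k^{j-1}$, and hence $C^j (j!)^s \rho^j \leq 4^{-j} k^{-s}$. On the disc $\abs\hbar \leq \rho$ we therefore have
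\[
\abs{\tilde q - 1} \leq \frac{1}{3k^s}, \qquad \abs{\tilde q}^N \leq \E^{N/k^s} \leq \E^k, \qquad \abs{\tilde u}, \abs{\tilde v} \leq 2A .
\]
The polynomial $\tilde q^N \tilde u - \tilde v$ is thus bounded by $4A\E^k$ on this disc, and it vanishes to order at least $k+1$ at $0$. By the Schwarz lemma it is bounded by $4A$ on the circle of radius $r = \rho/\E$. So both $\abs{\tilde u}$ and $\abs{\tilde q^N \tilde u}$ are at most $6A$ on that circle, that is,
\begin{equation}
\label{eq:circle}
\log \abs{\tilde u} + N \max \{0, \log \abs{\tilde q}\} \leq \log (6A) .
\end{equation}

We average \eqref{eq:circle} over the circle. By Jensen's formula, the mean of $\log \abs{\tilde u}$ is at least $\log \abs{\tilde u(0)} = 0$. The function $\log \abs{\tilde q}$ is harmonic on the disc. On the circle it has mean $0$ and first Fourier coefficient $\lambda r/2$. The mean of its absolute value is therefore at least $\abs\lambda r/2$, and the mean of its positive part is at least $\abs\lambda r/4$. We obtain
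\[
\log (6A) \geq \frac{N \abs\lambda r}{4} = \frac{\abs\lambda N}{16 \E \, C k^s} .
\]
The claim follows because $k^s \leq 2N^{s/(1+s)}$ and $32\E < 90$.
\end{proof}

\begin{proposition}
\label{proposition:logcanonical}
Let $\star$ be a torus-invariant star product for a log-canonical Poisson structure. Let $x, y$ be two coordinates with $\{y,x\} \neq 0$. For $a \in \N$ define formal series $u^{(a)}$ and $v^{(a)}$ by
\[
x^a \star y^a = u^{(a)} x^a y^a , \qquad y^a \star x^a = v^{(a)} x^a y^a .
\]
Let $0 \leq s \leq 1$. Suppose that the $n$-th coefficients of $u^{(a)}$ and $v^{(a)}$ are bounded by $A_a C^n (n!)^s$ for all $a$ and $n$. Then $\log (6A_a) \geq c \, a^{2/(1+s)}$ for some $c > 0$ and all $a$.
\end{proposition}

\begin{proof}
Put $q = v^{(1)}/u^{(1)}$. Then $y \star x = q \, x \star y$, and $q = 1 + \lambda t + \dotsb$ with $\lambda \neq 0$. By torus invariance, the $a$-th star power of $x$ is $x^a$ times an invertible formal series, and likewise for $y$. Commuting the two star powers past each other gives
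\[
v^{(a)} = q^{a^2} u^{(a)} .
\]

The norm $\sum_j \abs{u_j} \delta^j (j!)^{-s}$ on formal series is submultiplicative. For small $\delta$, the series $u^{(1)} - 1$ has norm less than $1$ and $v^{(1)}$ has finite norm. So $q$ has finite norm, and after enlarging $C$ we have $\abs{q_j} \leq C^j (j!)^s$. Now apply Lemma \ref{lemma:jensen} with $N = a^2$.
\end{proof}

\begin{theorem}
\label{theorem:logcanonical}
Suppose that one of the following holds.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item $\star$ is a torus-invariant star product for a non-zero log-canonical Poisson structure.
\item $\star$ is a universal star product for a Poisson structure which degenerates to a non-zero log-canonical one.
\end{enumerate}
If $0 \leq s < 1$ and $\omega(k) = o(k^{2/(1+s)})$, then $\star$ does not have type $(\omega,s)$. In particular, if $\omega(k) = o(k^2)$, then $f \star g$ diverges for all $(f,g)$ outside a meagre subset of $\mathcal E_\omega \times \mathcal E_\omega$.
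\end{theorem}

\begin{proof}
Lemma \ref{lemma:degeneration} reduces case (b) to case (a). If $\star$ had type $(\omega,s)$, then Proposition \ref{proposition:logcanonical} would apply with $A_a = C^{1+2a} \E^{\omega(2a)}$. But $\log A_a = o(a^{2/(1+s)})$, a contradiction. The last assertion follows from Lemma \ref{lemma:baire}.
\end{proof}

\begin{remark}
The exponent $2$ is optimal in case (a). For the log-canonical Poisson structure considered in \cite{bs}, the combinatorial star product is torus-invariant and converges on the MacGyver algebra.
\end{remark}

\subsection{Other polynomial Poisson structures}
\label{subsec:other}

\begin{corollary}
\label{corollary:families}
Let $\eta_\theta$ be a family of Poisson structures depending polynomially on $\theta \in \R^k$, where $k \geq 0$. Suppose that one member degenerates to a non-zero log-canonical Poisson structure. Then, for every universal star product and almost every $(\theta,p,p',x_0)$, the series $(\E^{p \cdot x} \star_\theta \E^{p' \cdot x})(x_0)$ is not Gevrey of any order $s < 1$.
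\end{corollary}

\begin{proof}
For $s < 1$ we have $\log j! = o(j^{2/(1+s)})$. By Lemma \ref{lemma:exponentials} and Theorem \ref{theorem:logcanonical}, the parameters for which the series is Gevrey of order $s$ form a null set. Take the union over a sequence of values $s \to 1$.
\end{proof}

\begin{example}
\begin{enumerate}
\item All five families in the second main theorem of \cite{bs} degenerate to non-zero log-canonical Poisson structures. For the two families on $\R^3$, the weight $w = (0,1,1)$ removes the term $x^N \partial_z \wedge \partial_y$. For $\{y,x\} = xy + c$, take $w = (1,1)$. The bracket $\{y,x\} = \frac12 (x^2+y^2)$ is log-canonical in the coordinates $x \pm \I y$.

There is no conflict with the strict quantizations on all entire functions constructed in \cite{bs}. Those are obtained by first evaluating the products of monomials at a real $\hbar$, and they are not sums of power series in $\hbar$.
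\item The standard quadratic Poisson structure on matrices $(x_{ij})$ degenerates to its log-canonical part for the weights $w_{ij} = ij$.
\item The exact Poisson structures on $\R^3$ associated to the polynomials of degree $\leq m$ form a linear family. For $m \geq 3$ it contains the log-canonical structure associated to $x_1 x_2 x_3$, so Corollary \ref{corollary:families} applies.
\end{enumerate}
\end{example}

In the plane one can fix the two functions and the point.

\begin{theorem}
\label{theorem:plane}
Let $m \geq 2$ and fix a universal star product. For almost every polynomial Poisson structure of degree $\leq m$ on $\R^2$, the series $(\E^x \star \E^y)(0)$ is not Gevrey of any order $s < 1$.
\end{theorem}

\begin{proof}
The Poisson structures in question form a vector space, with the polynomial $h = \{y,x\}$ as parameter. By \ref{U1}, $P_n(h) = B_n^h(\E^x,\E^y)(0)$ is a homogeneous polynomial of degree $n$ in the coefficients of $h$. Suppose that $\sum P_n(h) t^n$ is Gevrey of a fixed order $s < 1$ for all $h$ in a set of positive measure. Then \eqref{eq:remez} gives $\norm{P_n}_1 \leq C^{n+1} (n!)^s$.

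Now consider $h = xy$. By translation invariance \ref{U2},
\[
B_n^{xy}(\E^x,\E^y)(X,Y) = \E^{X+Y} P_n\bigl((x+X)(y+Y)\bigr) .
\]
For $\abs X = \abs Y = 1$ this is bounded by $C^{n+1}(n!)^s$. By torus invariance, its coefficient of $X^a Y^a$ is the $n$-th coefficient of $u^{(a)}$ divided by $(a!)^2$. Exchanging $x$ and $y$ changes the sign of the Poisson structure, so \ref{U1} and \ref{U2} give $v^{(a)}(t) = u^{(a)}(-t)$.

Hence Proposition \ref{proposition:logcanonical} applies with $A_a = C (a!)^2$. This is impossible, because $\log a! = o(a^{2/(1+s)})$. As before, we conclude by letting $s \to 1$ along a sequence.
\end{proof}

\subsection{Elliptic Poisson structures}
\label{subsec:elliptic}

For a cubic form $F$ in $x_1, x_2, x_3$, let $\eta_F$ be the exact Poisson structure
\[
\{x_2,x_3\} = \partial_1 F, \qquad \{x_3,x_1\} = \partial_2 F, \qquad \{x_1,x_2\} = \partial_3 F .
\]
Throughout this subsection the curve $\{F = 0\} \subset \mathbb P^2$ is smooth.

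\begin{theorem}
\label{theorem:elliptic}
Let $\star$ be any graded star product for $\eta_F$, or a universal star product for a Poisson structure which degenerates to $\eta_F$. If $\omega(k) = o(k^3)$, then $\star$ does not have type $(\omega,0)$. Consequently, $f \star g$ diverges for all $(f,g)$ outside a meagre subset of $\mathcal E_\omega \times \mathcal E_\omega$.
\end{theorem}

By Example \ref{example:spaces}, no graded star product for $\eta_F$ converges on the MacGyver algebra. This includes all combinatorial star products with homogeneous quadratic relations.

We prepare the proof with a description of the quantized algebras. Let $S^k$ be the space of homogeneous polynomials of degree $k$, and put $V = S^1$. Let $\star$ be a graded star product for $\eta_F$ such that all series $\sum_n b_n(K,L;M) \hbar^n$ converge on a common disc. For $\hbar$ in this disc we have an associative product $\star_\hbar$ and linear maps
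\[
\mu_\hbar \colon V^{\otimes k} \to S^k, \qquad \ell_1 \otimes \dotsb \otimes \ell_k \mapsto \ell_1 \star_\hbar \dotsb \star_\hbar \ell_k .
\]
Let $R_\hbar \subset V \otimes V$ be the kernel for $k = 2$. The maps $\mu_\hbar$ factor through the quadratic algebra $A_\hbar = \mathrm T(V)/(R_\hbar)$.

We use the following result of Artin, Tate and Van den Bergh \cite[Thm.~1 and \S 4]{atv}. Write three quadratic relations in three generators as the entries of $Mx$, where $M$ is a $3 \times 3$ matrix of linear forms. Suppose that the entries of $x^{\mathrm t} M$ are also a basis of the relations (the algebra is \emph{standard}), and that $M(p)$ has rank $\geq 2$ for all $p \in \mathbb P^2$ (it is \emph{nondegenerate}). Then the algebra is regular, with Hilbert series $(1-z)^{-3}$, and $p \mapsto \ker M(p)$ is an automorphism of $\{\det M = 0\}$.

\begin{lemma}
\label{lemma:geometry}
For $\hbar$ in a sufficiently small disc, the following hold.
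\begin{enumerate}
\item The component of $A_\hbar$ of degree $k$ has dimension $\binom{k+2}{2}$.
\item There is a holomorphic family of smooth plane cubics $E_\hbar \simeq \C/(\Z + \Z \gamma(\hbar))$ with $E_0 = \{F = 0\}$. There is also a holomorphic function $\tau$ with $\tau(0) = 0$ and $\tau'(0) \neq 0$. For every $p \in E_\hbar$, the functional
\[
e_p(\ell_1 \otimes \dotsb \otimes \ell_k) = \prod_{i=1}^k \ell_i \bigl(p + (i-1)\tau(\hbar)\bigr) ,
\]
which is non-zero and defined up to a scalar, factors through $A_\hbar$.
\item There is a holomorphic family $g_\hbar \in V^{\otimes 3}$ with $\mu_0(g_0) = F$ and $e_p(g_\hbar) = 0$ for all $p \in E_\hbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\hbar$, the map $\mu_\hbar$ is surjective in degrees $2$ and $3$. So $R_\hbar$ has dimension $3$, and $R_\hbar \otimes V + V \otimes R_\hbar$ has dimension at most $27 - 10 = 17$. The intersection of these two $9$-dimensional subspaces is therefore non-zero. At $\hbar = 0$ it is the line $\Lambda^3 V$, so for small $\hbar$ it is a line depending holomorphically on $\hbar$.

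Write a generator of this line as $x^{\mathrm t} M x$. At $\hbar = 0$, the matrix $M$ is the generic skew-symmetric matrix, and $A_0$ is standard and nondegenerate. Both conditions persist for small $\hbar$. This proves the first assertion.

Regard tensors in $V \otimes V$ as bilinear forms in $p, p' \in \C^3$. Since $\star$ quantizes $\eta_F$, the space $R_\hbar$ has a holomorphic basis given by the components of
\begin{equation}
\label{eq:relations}
p \times p' - \I \hbar \, \Sigma(p,p') + O(\hbar^2), \qquad \text{where } \Sigma(p,p) = \nabla F(p) .
\end{equation}
Write \eqref{eq:relations} as $M'(p) p'$. Then $M'$ differs from $M$ by an invertible matrix depending only on $\hbar$. The adjugate of the matrix of $p' \mapsto p \times p'$ is $p p^{\mathrm t}$, so
\[
\det M'(p) = -\I \hbar \, p \cdot \nabla F(p) + O(\hbar^2) = -3\I \hbar \, F(p) + O(\hbar^2) .
\]
Thus the equation $\hbar^{-1} \det M' = 0$ defines a holomorphic family of smooth cubics $E_\hbar$, which we uniformize holomorphically in $\hbar$.

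The automorphism $p \mapsto \ker M'(p)$ of $E_\hbar$ depends holomorphically on $\hbar$ and is the identity at $\hbar = 0$. It is therefore a translation by some $\tau(\hbar)$ with $\tau(0) = 0$. Substituting $p' = p + \hbar v + O(\hbar^2)$ into \eqref{eq:relations} gives $p \times v = \I \nabla F(p) \neq 0$, and hence $\tau'(0) \neq 0$. The relations vanish on all pairs $(p, p + \tau(\hbar))$, which proves the second assertion.

Finally, $p \mapsto e_p$ defines a linear map from $V^{\otimes 3}$ to the sections of a line bundle of degree $9$ on $E_\hbar$. These maps form a holomorphic map of vector bundles of ranks $27$ and $9$ over the disc, which is surjective at $\hbar = 0$. Its kernel is thus a subbundle near $0$. At $\hbar = 0$ the kernel contains the symmetric tensor representing $F$, and we extend this tensor to a holomorphic section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:elliptic}]
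By Lemmas \ref{lemma:degeneration} and \ref{lemma:baire}, it suffices to derive a contradiction from the assumption that a graded star product for $\eta_F$ has type $(\omega,0)$. Under this assumption, the structure constants converge on a common disc, so Lemma \ref{lemma:geometry} applies.

We choose linear coordinates in which $F$ is monic in $x_3$ and the line $x_1 = 0$ meets $E_0$ transversally. Put $\ell_s = x_1 - s x_2$. For small $s$ and $\hbar$, one of the zeros of $\ell_s$ on $E_\hbar$ is given by a holomorphic function $a(s,\hbar) \in \C$ with $\partial_s a \neq 0$.

Fix $r > 0$ and $0 < \delta_0 \leq 1$ so small that all of the above holds on a neighbourhood of the set $\{0 \leq s \leq \delta_0,\ \abs\hbar \leq 2r\}$. We also require that $0$ is the only zero of $\tau$ in the disc $\abs\hbar \leq r$. All constants below are independent of $n$.

\smallskip
\emph{Step 1: A bound for products.}
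Let $\E^{\phi(n)}$ be the maximum, over $\abs\hbar \leq 2r$, of the norm of $\mu_\hbar \colon V^{\otimes n} \to S^n$ with respect to the $\ell^1$-norms. The type assumption gives
\[
\phi(n) \leq \phi(\lfloor n/2 \rfloor) + \phi(\lceil n/2 \rceil) + \omega_1(n) \qquad (n \geq 2)
\]
with $\omega_1(n) = o(n^3)$, and $\phi(1) = 0$. Given $\epsilon > 0$, choose $C_\epsilon$ with $\omega_1(n) \leq \epsilon n^3 + C_\epsilon$ for all $n$. By induction, $\phi(n) \leq 2\epsilon n^3 + C_\epsilon (n-1)$. Hence $\phi(n) = o(n^3)$.

\smallskip
\emph{Step 2: A determinant.}
Fix a large $n$. For each $m \in \{n, n-3, n-6, \dotsc\}$ with $m \geq 0$, and each $1 \leq k \leq m$, choose a parameter
\[
s_{m,k} \in \bigl[(k-1)\delta_0/n, \ (k - \tfrac12)\delta_0/n\bigr] .
\]
Let $W_m$ consist of the following tensors obtained from $\ell_{s_{m,1}} \otimes \dotsb \otimes \ell_{s_{m,m}}$:
\begin{enumerate}[label={(\arabic*)},start=0]
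\item the tensor itself, and the $m$ tensors in which one factor is replaced by $x_2$;
\item the $m$ tensors in which one factor is replaced by $x_3$;
\item the tensors in which two adjacent factors are replaced by $x_3 \otimes x_3$.
\end{enumerate}
Then $W_m$ has $3m$ elements for $m \geq 1$, and $W_0 = \{1\}$. So the family
\[
\mathcal B_m(\hbar) = \{ g_\hbar^{\otimes j} \otimes w \mid j \geq 0, \ w \in W_{m-3j} \} \subset V^{\otimes m}
\]
has $\binom{m+2}{2}$ elements. Let $D(\hbar)$ be the determinant of $\mu_\hbar(\mathcal B_n(\hbar))$ in the monomial basis of $S^n$. It is holomorphic in $\hbar$. Each element of $\mathcal B_n(\hbar)$ has norm at most $C^n$, so Step 1 gives
\begin{equation}
\label{eq:upper}
\max_{\abs\hbar \leq 2r} \log \abs{D(\hbar)} \leq \binom{n+2}{2} \bigl(\phi(n) + Cn\bigr) = o(n^5) .
\end{equation}

\emph{Step 3: The value at $0$.}
Let $w \in W_m$ be of kind $(e)$, where $m = n - 3j$. Then $\mu_0(g_0^{\otimes j} \otimes w)$ is $F^j x_3^e$ times a binary form in $x_1, x_2$ of degree $m - e$. Since $F$ is monic in $x_3$, the matrix defining $D(0)$ is block triangular with respect to the powers of $x_3$.

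To describe the diagonal blocks, put $x_2 = 1$, $s_k = s_{m,k}$ and $\Lambda = \prod_k (x_1 - s_k)$. The blocks for $e = 0, 1, 2$ are the coefficient matrices of the three families
\[
\Bigl\{ \Lambda, \ \frac{\Lambda}{x_1 - s_k} \Bigr\}, \qquad \Bigl\{ \frac{\Lambda}{x_1 - s_k} \Bigr\}, \qquad \Bigl\{ \frac{\Lambda}{(x_1 - s_k)(x_1 - s_{k+1})} \Bigr\} .
\]
The first two have the same determinant up to sign, because $\Lambda$ is monic. Evaluate the second family at $s_1, \dotsc, s_m$ and the third at $s_1, \dotsc, s_{m-1}$. This gives triangular matrices whose diagonal entries are products of at most $m$ differences $s_k - s_l$ with $k \neq l$.

These differences have modulus between $\delta_0/(2n)$ and $1$. In particular, the Vandermonde determinants introduced by the evaluation have modulus at most $1$. Each block determinant therefore has modulus at least $(\delta_0/2n)^{m^2}$. There are $n+1$ blocks, so
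\begin{equation}
\label{eq:lower}
\log \abs{D(0)} \geq -C n^3 \log n .
\end{equation}

\emph{Step 4: A criterion for vanishing.}
Suppose that for some $m$ and some $k, l$ with $h = l - k \geq 2$ we have
\begin{equation}
\label{eq:resonance}
h \, \tau(\hbar) = a(s_{m,l},\hbar) - a(s_{m,k},\hbar) + \nu_1 + \nu_2 \gamma(\hbar), \qquad \nu_1, \nu_2 \in \Z .
\end{equation}
Put $p = a(s_{m,k},\hbar) - (k-1)\tau(\hbar) \in E_\hbar$. Then $\ell_{s_{m,k}}$ vanishes at $p + (k-1)\tau(\hbar)$, and $\ell_{s_{m,l}}$ vanishes at $p + (l-1)\tau(\hbar)$. Since $h \geq 2$, every element of $W_m$ retains at least one of these two factors. So $e_p$ vanishes on $W_m$.

The remaining elements of $\mathcal B_m(\hbar)$ begin with $g_\hbar$, so $e_p$ vanishes on them as well. Thus $\mathcal B_m(\hbar)$ lies in a hyperplane of the degree $m$ component of $A_\hbar$. By Lemma \ref{lemma:geometry}, it is linearly dependent in $A_\hbar$. Multiplying a dependence relation on the left by $g_\hbar^{\otimes (n-m)/3}$ shows that $\mathcal B_n(\hbar)$ is linearly dependent in $A_\hbar$. Hence $D(\hbar) = 0$.

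\smallskip
\emph{Step 5: Counting zeros.}
On the circle $\abs\hbar = r$, the function $\tau$ is bounded away from $0$, while $a$ and $\gamma$ are bounded. So there are $\delta > 0$ and $h_0 \geq 2$ such that the left-hand side of \eqref{eq:resonance} has strictly larger modulus than the right-hand side on this circle, whenever $h \geq h_0$ and $0 \leq \nu_1, \nu_2 \leq \delta h$. By Rouch\'e's theorem, \eqref{eq:resonance} then has exactly one solution with $\abs\hbar < r$, and this solution is simple.

For fixed $(m,k,l)$, different pairs $(\nu_1,\nu_2)$ give different solutions, because $\gamma(\hbar) \notin \R$. By the implicit function theorem, each solution is an analytic function of $s_{m,k}$ and $s_{m,l}$, and both of its partial derivatives are nowhere zero. For two different triples $(m,k,l)$, one solution thus depends on a parameter on which the other does not. So they agree only on a null set of parameters.

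We choose the parameters outside these finitely many null sets. Then the number of distinct zeros of $D$ in the disc $\abs\hbar < r$ is at least
\[
\sum_m \sum_{h = h_0}^{m-1} (m-h) \, \delta^2 h^2 \geq c n^5 .
\]
Jensen's formula on the disc of radius $2r$ gives
\[
\log \abs{D(0)} + c n^5 \log 2 \leq \max_{\abs\hbar \leq 2r} \log \abs{D(\hbar)} .
\]
For large $n$ this contradicts \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\subsection{Classification in low dimensions}
\label{subsec:classification}

A homogeneous quadratic Poisson structure is \emph{nilpotent} if the closure of its $\mathrm{GL}_d(\C)$-orbit contains $0$. We use three standard facts from invariant theory \cite{popov}.
\begin{itemize}
\item The closure of an orbit contains a unique closed orbit, which can be reached as the limit of a one-parameter subgroup.
\item The stabilizer of a point with closed orbit is reductive.
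\item A non-zero ternary cubic with closed $\mathrm{SL}_3(\C)$-orbit is either smooth or a product of three independent linear forms.
\end{itemize}

\begin{theorem}
\label{theorem:classification}
Let $\eta$ be a Poisson structure of degree $\leq 2$ on $\R^d$, where $d \leq 3$. The following are equivalent.
\begin{enumerate}
\item The quadratic part of $\eta$ is nilpotent.
\item $\eta$ has negative weight.
\item For some $\rho > 0$, the series $f \starK g$ converges locally uniformly for all $\hbar \in \C$ and all entire functions $f, g$ of order less than $\rho$.
\end{enumerate}
If these conditions fail, then $\eta$ degenerates to a non-zero log-canonical Poisson structure or to $\eta_F$ for a smooth cubic $F$. In that case $(\E^{p \cdot x} \starK \E^{p' \cdot x})(x_0)$ has radius of convergence zero for almost all $(p,p',x_0)$.
\end{theorem}

\begin{proof}
Let $\eta_2$ be the quadratic part of $\eta$. If $\eta_2$ is nilpotent, then in suitable coordinates all its terms have negative weight for some $w \in \Z^d$. Adding a large integer to every entry of $w$ makes the entries positive. It does not change the weights of quadratic terms, and it makes the weights of the linear and constant terms negative. So the first condition implies the second. The second implies the third by Theorem \ref{theorem:convergence}.

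Now suppose that $\eta_2$ is not nilpotent. The weight $(1,\dotsc,1)$ degenerates $\eta$ to $\eta_2$, and $\eta_2$ degenerates to some $\eta' \neq 0$ with closed orbit. For $d = 2$, the bracket of $\eta'$ is a nondegenerate binary quadratic form, so $\eta'$ is log-canonical in suitable coordinates.

For $d = 3$, there is a unique decomposition $\eta' = \eta_F + \xi \wedge X$, where $\xi$ is the Euler vector field, $F$ is a cubic form and $X$ is a divergence-free linear vector field. The Jacobi identity is equivalent to $X(F) = 0$ \cite{liuxu}. If $X = 0$, then $F$ has closed orbit. So either $F$ is smooth, or $\eta_F$ is log-canonical in suitable coordinates.

Suppose that $X \neq 0$. The vector field $X$ preserves $\eta'$, and by uniqueness of the decomposition it is fixed by the stabilizer of $\eta'$. It is thus central in the Lie algebra of a reductive group, and we may assume that it is diagonal. If its eigenvalues are distinct, then $X(F) = 0$ forces $F = c \, x_1 x_2 x_3 + c' x_i^3$ for some $i$. If two eigenvalues agree, then we may assume $F = x_3 Q(x_1,x_2)$, and a linear change of $x_1, x_2$ makes $Q$ a multiple of $x_1 x_2$ or of $x_1^2$.

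In either case $F$ involves at most one monomial other than $x_1 x_2 x_3$, and a suitable weight removes it. What remains is log-canonical, and it is non-zero because $X \neq 0$.

This proves the claim about degenerations. By Theorems \ref{theorem:logcanonical} and \ref{theorem:elliptic}, $\starK$ does not have type $(\omega,0)$ for any $\omega(k) = o(k^2)$. The third condition therefore fails, by Lemma \ref{lemma:baire} with $\omega(k) = k^{3/2}$. The assertion about exponentials follows from Lemma \ref{lemma:exponentials}.
\end{proof}

The last paragraph of this proof applies in any dimension. It completes the proof of Theorem \ref{theorem:main2}.

\subsection{Further directions}

\subsubsection*{Convergence on polynomials}

\begin{remark}
\label{remark:polynomials}
For $\{y,x\} = xy$, Proposition \ref{proposition:logcanonical} with $s = 0$ gives the following alternative for $\starK$. Either the series $u^{(a)}$ have no common disc of convergence, or their sums grow at least like $\E^{ca^2}$ on every fixed circle around $0$ inside such a disc. Both possibilities are compatible with the convergence of each individual series, and hence with Kontsevich's conjecture. Our arguments use only properties shared by all universal star products. We expect that deciding the conjecture for the weights \eqref{eq:weights} requires more specific information about them.
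\end{remark}

\subsubsection*{Other Poisson structures}

In Theorem \ref{theorem:classification}, the first condition implies the other two in every dimension. We do not know whether the converse holds for $d \geq 4$. In degree $\geq 3$, Theorem \ref{theorem:plane} is a statement about almost every Poisson structure, and it does not decide individual cases such as $\{y,x\} = x^2 y^2$.

\subsubsection*{Optimal function spaces}

We have not shown that the exponent $3$ in Theorem \ref{theorem:elliptic} is attained. It would be interesting to know whether every quadratic Poisson structure has a graded star product of type $(\omega,0)$ with $\omega(k) = O(k^3)$. If so, replacing the exponent $2$ in the MacGyver topology by $3$ would give a space of convergence for all quadratic Poisson structures, and Theorem \ref{theorem:elliptic} shows that no smaller exponent could.

\end{document}
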